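# EXACT REALIZATION OF ALL ADMISSIBLE EFFECTIVE CONDUCTIVITIES OF FLAT TWO-PHASE MEDIA

Claude

*Autonomous unpublished manuscript*

> Every function allowed by analyticity and Keller's duality is shown to be exactly the effective conductivity of a flat isotropic two-phase medium, at all values of the phase conductivities. The medium can be periodic, or random with a finite range of dependence, and no separation of scales is needed. In particular, Bruggeman's formula and both approximate formulas of Bulgadaev are exact for suitable media. A single random field is also constructed for which the averaging of $\ln\sigma$ is exact for every distribution of conductivities bounded above and away from zero. Consequences for the percolation limit are given.

PACS: 72.80.Tm, 73.61.-r

Many formulas have been proposed for the effective conductivity $\sigma_{eff}$ of a flat isotropic mixture of two phases, and it is natural to ask which of them can be exactly true. Let the phases have conductivities $\sigma_1,\sigma_2$ and concentrations $x,1-x$. Put $\sigma_+=(\sigma_1+\sigma_2)/2$, $z=(\sigma_1-\sigma_2)/(\sigma_1+\sigma_2)$ and $m=2x-1$.

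Two general restrictions are known. First, $\sigma_{eff}=\sigma_2\phi(h)$ with $h=\sigma_1/\sigma_2$. The function $\phi$ is analytic off $(-\infty,0]$ and positive for $h>0$, with $\operatorname{Im}\phi\ge0$ for $\operatorname{Im}h>0$ and $\phi'(1)=x$ [1]. Second, Keller's duality holds [2]:
$$\phi(h)\phi(1/h)=1.\tag{1}$$
As a function of $u=1/z$, $\ln\phi$ is then odd, analytic off $[-1,1]$ and zero at infinity. Its imaginary part lies in $[-\pi,0]$ in the upper half-plane. By the Herglotz representation, the admissible functions are therefore
$$\sigma_{eff}=\sigma_2\exp\int_0^1\frac{2z\,\xi(t)}{1-z^2t^2}\,dt,\qquad 0\le\xi\le1,\qquad x=\int_0^1\xi\,dt.\tag{2}$$

One example is Bruggeman's effective medium formula [3],
$$\sigma_{eff}=\sigma_+\left(mz+\sqrt{1-z^2+m^2z^2}\right).\tag{3}$$
Bulgadaev [4] obtained two others by an approximate averaging for media with a finite maximal scale:
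$$\sigma_{eff}=\sigma_1^x\sigma_2^{1-x},\tag{4}$$
$$\sigma_{eff}=\sigma_+\sqrt{(1-z^2)(1+mz)/(1-mz)}.\tag{5}$$
The first, which is Lichtenecker's rule [5], solves his functional equation $\sigma_{eff}((x_1+x_2)/2)^2=\sigma_{eff}(x_1)\sigma_{eff}(x_2)$. The second describes a parquet of layered squares. From these formulas he conjectured that $\sigma_{eff}$ is nonuniversal.

The strongest general result on realizability is Milton's [6]. Every *rational* admissible function is realized by multicoated disks, and every other one can be *approximated* by rational ones; see [7] for recent accounts. Some irrational functions are known to be exact, for instance those of checkerboards [8,9]. Formula (3) is reached in a limit of infinitely separated scales [10], and (4) has a self-consistent derivation [11]. We know of no single geometry for which (3), (4) or (5) was shown to hold with $x\ne0,\frac12,1$. The following results remove the approximation for the whole class (2).

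**Theorem 1.** *For every measurable $\xi:[0,1]\to[0,1]$ there is a periodic two-phase medium whose effective conductivity equals (2) for all $\sigma_1,\sigma_2$. There is also a stationary, statistically isotropic random medium with a finite range of dependence that has this property.*

**Theorem 2.** *There is a stationary isotropic random field $U(r)$, with a finite range of dependence and uniformly distributed on $[0,1]$, with the following property. For every measurable $g$ bounded above and away from zero, the conductivity $g(U(r))$ has*
$$\ln\sigma_{eff}=\int_0^1\ln g(s)\,ds.\tag{6}$$

We first make the functional equation of [4] exact. This gives Theorem 2 and reduces Theorem 1 to functions $\xi$ with values 0 and 1. These are treated by a hierarchical construction, a form of convex integration [12] carried out at all contrasts at once.

We begin with the averaging procedure, which rests on the neutral inclusions of Hashin and Shtrikman [13]. For a $2\times2$ matrix $M$, let $\tilde M$ be its adjugate and $\operatorname{Im}M=(M-M^*)/2i$.

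A *cell* is a bounded, uniformly positive, symmetric conductivity $\sigma(r)$ on the open unit square $Q$. It is *neutral with value $\sigma_*$* if there are locally square integrable $2\times2$ matrix fields $E,J$ such that:

- the columns of $E$ are curl-free and those of $J$ are divergence-free in the whole plane;
- $J=\sigma E$ in $Q$, while $E=I$ and $J=\sigma_*$ outside $Q$.

Integration by parts gives
$$\int_QE=I,\qquad\int_QJ=\sigma_*,\qquad\int_QE^T\sigma E=\sigma_*.\tag{7}$$
We use three consequences. In the first two, all conductivities stay between fixed positive bounds.

(A) *Substitution.* Suppose $\sigma=\sigma_0$ and $E=E_0$ are constant on an open part of a neutral cell. Fill this part, up to a null set, with disjoint squares. Put in each square a scaled neutral cell with value $\sigma_0$, multiplying its fields on the right by $E_0$. By (7) the energy is unchanged, so the disturbances are summable in $L^2$, and the new cell is neutral with the old value. Countably many parts can be treated at once.

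(B) *Limits.* An almost everywhere limit of neutral cells with a common value is neutral with that value. Indeed, (7) bounds the fields in $L^2$, and their weak limits satisfy all the conditions.

(C) *Media.* Let $\sigma_*$ be scalar. By (7), the periodic repetition of a neutral cell has $\sigma_{eff}=\sigma_*$. For a random medium take the dead leaves model [14]: unit disks, each with uniformly oriented axes, fall on the plane as a Poisson process in space and time. Fill the visible part of each disk with the maximal dyadic squares of its axes, and put the cell in each square. This medium is stationary and isotropic, and regions more than 6 apart are independent. The assembled fields are stationary solutions with finite energy and means $I$ and $\sigma_*I$. Hence again $\sigma_{eff}=\sigma_*$.

It is thus enough to construct neutral cells whose geometry does not depend on the conductivities. Our fields will come from functions $\psi\in W^{2,\infty}(\mathbb R^2)$ that vanish outside $Q$. For $H=\nabla^2\psi$, the columns of $H$ are curl-free, those of $\tilde H$ are divergence-free, and $\int H=0$, $\int\det H=0$.

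**Lemma 1.** *Up to a null set, $Q$ splits into two sets of area $\frac12$, each a countable union of open polygons, with the following property. For any conductivities $A,B>0$ on these sets, the cell is neutral with value $\sqrt{AB}$, and the fields are constant on each polygon.*

*Proof.* We use a function with orthogonal Hessian, an object studied in [15]. Its pattern is the mixed Voronoi–Delaunay complex [16].

Choose a set $Z_0$, locally finite in $Q$, such that each point of $Q$ is closer to $Z_0$ than to $\partial Q$. The centres of a fine Whitney decomposition will do. Put $Z=Z_0\cup(\mathbb R^2\setminus Q)$ and
$$\Phi(v)=\max_{p\in Z}\left(p\cdot v-|p|^2/2\right).$$
The subdifferential $\partial\Phi(v)$ is the convex hull of the points of $Z$ nearest to $v$.

Let $v(r)$ maximize $2r\cdot v-\Phi(v)-|v|^2/2$. This map is a Lipschitz gradient, characterized by $2r-v\in\partial\Phi(v)$. For $r\notin Q$ we have $v=r$. For $r\in Q$ we have $v\in Q$, because $\partial\Phi(v)=\{v\}$ outside $Q$. So $H=\nabla v-I$ is a Hessian of the above kind.

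Up to a null set, $Q$ is the union of the polygons $(V+V^*)/2$, where $V$ is a Voronoi face of $Z_0$ and $V^*$ is its dual Delaunay face. If $V$ is a Voronoi cell, then $H=I$. If $V$ is a vertex, then $H=-I$. If $V$ is an edge, the polygon is a rectangle and $H$ has eigenvalues $\pm1$. Since $\int\operatorname{tr}H=\int\det H=0$, these three types have areas $\frac14,\frac14,\frac12$. Take
$$E=I-\lambda H,\qquad J=\sqrt{AB}\,(I+\lambda\tilde H),\qquad\lambda=\frac{\sqrt A-\sqrt B}{\sqrt A+\sqrt B}.$$
Then $J=\sigma E$, with $\sigma=A$, $B$ and $\sqrt{AB}$ on the three types respectively. Refill the rectangles with the same pattern and repeat. After $k$ steps the third material has area $2^{-k}$, and the fields in the finished polygons no longer change. Now apply (A) and (B). ∎

*Proof of Theorem 2.* Label the two sets of Lemma 1 by 0 and 1. Fill every polygon with copies of the same cell, and continue indefinitely. Almost every point receives a sequence of labels, and these are independent fair bits. Take them as the binary digits of $U$.

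Let $\ln g_k$ be the average of $\ln g$ over dyadic intervals of length $2^{-k}$. The value of $g_k$ on such an interval is the geometric mean of the values of $g_{k+1}$ on its halves. By Lemma 1 and (A), every $g_k(U)$ is neutral with value $g_0$. Since $g_k(U)\to g(U)$ almost everywhere, (B) and (C) give (6). ∎

The same cell reduces Theorem 1. Expand $\xi=\sum_{k\ge1}2^{-k}\xi_k$ with $\xi_k(t)\in\{0,1\}$, and let $f_k$ be the function (2) for $\xi_k$. Put $F_k=\prod_{j\ge k}f_j^{2^{k-1-j}}$. Then $F_1$ is the function (2) for $\xi$, and $F_k=\sqrt{f_kF_{k+1}}$.

Suppose each $f_k$ has a neutral two-phase cell. Split $F_1$ into $f_1$ and $F_2$ by Lemma 1, and substitute the cell for $f_1$. Then split $F_2$, and so on. By (A) and (B) this realizes $F_1$. *We may therefore assume that $\xi$ takes only the values 0 and 1.*

We now construct the hierarchical model for such $\xi$. By homogeneity and analyticity it suffices to take $\sigma_1=u+1$ and $\sigma_2=u-1$ with $u>1$. Then (2) becomes a function $f(u)$ with $\arg f(t+i0)=\pi(1-\xi(|t|))$ on $(-1,1)$. So $f$ has real boundary values almost everywhere.

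The intermediate levels of the model contain anisotropic constituents. A *material* is a symmetric $2\times2$ matrix function $\Sigma(u)$, analytic off $[-1,1]$ and real for real $u$. We require $\operatorname{Im}\Sigma\ge0$ for $\operatorname{Im}u>0$, $\Sigma=uI+O(1)$ at infinity, and the duality
$$\Sigma(-u)\tilde\Sigma(u)=(1-u^2)I.\tag{8}$$
The Herglotz representation and the expansion of (8) at infinity give
$$\Sigma=(u+m)I-\int_{-1}^1\frac{d\mu(t)}{u-t},\qquad\mu\ge0,\qquad\operatorname{tr}\mu([-1,1])=1-m^2.\tag{9}$$
From here on $m=m(\Sigma)\in[-1,1]$ is defined by (9). By (8), $\Sigma$ is invertible off $[-1,1]$, and hence positive for $u>1$. Applying (9) at $\pm u$ gives
$$\sigma_2I\le\frac{u^2-1}{u-m}\,I\le\Sigma\le(u+m)I\le\sigma_1I\qquad(u>1).\tag{10}$$
Thus $m=\pm1$ means a pure phase.

Fix orthonormal axes and introduce the lamination variables of Backus [17]:
$$c=\frac1{\Sigma_{11}},\qquad b=\frac{\Sigma_{12}}{\Sigma_{11}},\qquad a=\frac{\det\Sigma}{\Sigma_{11}},\qquad L=\begin{pmatrix}-c&b\\b&a\end{pmatrix}.$$
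The law $j=\Sigma e$ is equivalent to $(-e_1,j_2)^T=L(j_1,e_2)^T$. At corresponding vectors, $\operatorname{Im}\Sigma$ and $\operatorname{Im}L$ give the same quadratic form. Condition (8) says that $b$ is even and $a(u)=(1-u^2)c(-u)$. The Herglotz representation of $L$ therefore reads
$$c=\int\frac{d\nu(t)}{u+t},\qquad b=\int\frac{d\kappa(t)}{u-t},\qquad a=(u^2-1)\int\frac{d\nu(t)}{u-t},\tag{11}$$
$$L=\begin{pmatrix}0&0\\0&u+m\end{pmatrix}-\int\frac{d\Lambda(t)}{u-t},\qquad\Lambda=\begin{pmatrix}\check\nu&-\kappa\\-\kappa&(1-t^2)\nu\end{pmatrix}\ge0.\tag{12}$$
Here $\nu$ is a probability measure on $[-1,1]$ with mean $m$, $\check\nu$ is its reflection, and $\kappa$ is an odd real measure. Conversely, any such $\nu,\kappa$ with $\Lambda\ge0$ define a material. Comparison with (9) gives $\int(1-t^2)d\nu=\mu_{22}([-1,1])$.

For an even real polynomial $p$, let $c^p,b^p,a^p,L^p$ be obtained by putting $p\nu,p\kappa$ in (11). If $p\ge0$ on $[-1,1]$ and $\int p\,d\nu=1$, they define a material $\Sigma^p$ with $m(\Sigma^p)=\int tp\,d\nu$.

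Write $\rho=\sqrt{1-u^2}$, with the branch that is positive on $(-1,1)$. Let $\mathcal G$ be the class of materials with two further properties:

(i) $\Sigma(t+i0)$ is real for almost every $t$.

(ii) There is a real positive definite $G$ such that every sequence $u_j\to1$ in the upper half-plane has a subsequence along which either $\Sigma/\rho\to yG$ for some $y\in\mathbb C$, or $\rho\Sigma^{-1}\to0$.

Our starting material $fI$ belongs to $\mathcal G$, with $G=I$. By (i), $\nu$ is singular for every choice of axes.

A *splitting* of $\Sigma\in\mathcal G$ is a partition of $Q$, up to a null set, into countably many open pieces occupied by materials of $\mathcal G$. We require that for every $u>1$ the cell be neutral with value $\Sigma(u)$, with constant fields on each piece. We also require that the local value of $m$ have mean $m(\Sigma)$. By (A) and (10), substituting splittings into a splitting gives a splitting.

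The next lemma performs a lamination at a finite scale with no error. It uses the following known fact [18]. Let $H_\pm$ be symmetric, with $\operatorname{rank}(H_+-H_-)=1$ and $\theta H_++(1-\theta)H_-=0$, where $0<\theta<1$. For each $\varepsilon>0$ there is $\psi\in W^{2,\infty}$, vanishing outside $Q$ and quadratic on each of countably many disjoint open sets of full area. Its Hessian is almost everywhere within $\varepsilon$ of $H_+$ or $H_-$, and equals $H_+$ on an area of at least $(1-\varepsilon)\theta$.

**Lemma 2.** *Let $\Sigma\in\mathcal G$, fix any axes, and let $w$ be an even polynomial with $0<w<1$ on $[-1,1]$. Put $\theta=\int w\,d\nu$. For each $\varepsilon>0$ there is a splitting of $\Sigma$ in which $\Sigma^{w/\theta}$ occupies an area of at least $(1-\varepsilon)\theta$.*

*Proof.* (a) *A family of fields.* Put $p=w-\theta$ and
$$\beta=c^p-p(u)c,\qquad\alpha=b^p-p(u)b,\qquad\gamma=a^p-p(u)a.$$
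These are real polynomials in $u$. Moreover $\alpha$ is even and $\gamma(u)=(1-u^2)\beta(-u)$. Let $-q$ be the polynomial part of $\beta a+\alpha b$ at infinity, and define
$$P=\begin{pmatrix}p&-\alpha\\-\alpha&q\end{pmatrix},\qquad X=P+\beta\Sigma,\qquad Y=\gamma I+\tilde P\Sigma=(\gamma-\beta\det\Sigma)I+\tilde X\Sigma.$$
Substitution gives
$$X_{11}=\frac{c^p}c,\qquad X_{12}=\frac{bc^p}c-b^p,\qquad Y_{21}=\frac{b^p}c,\qquad Y_{22}=a^p+\frac{bb^p}c,\tag{13}$$
as well as $X_{22}=q+\beta a+\alpha b+bX_{12}$ and $cY_{11}=q+\gamma c+\alpha b$.

Since $\int p\,d\nu=0$ and $\kappa$ is odd, $c^p,b,b^p=O(u^{-2})$ and $a^p=O(1)$ at infinity. Hence $X=O(1/u)$ and $Y_{22}=O(1)$. The second expression for $Y$ then gives $Y=O(1)$. So $-q$ is also the polynomial part of $\gamma c+\alpha b$. This function is $\beta a+\alpha b$ evaluated at $-u$. Therefore $q$ is even, and so is $P$.

For a real symmetric $H$ put $E_H=I+HX$ and $J_H=\Sigma+\tilde HY$. Equivalently,
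$$\binom{E_H}{J_H}=S_HW,\qquad W=\binom I\Sigma,\qquad S_H=\begin{pmatrix}I+HP&\beta H\\\gamma\tilde H&I+\tilde H\tilde P\end{pmatrix}.$$
Let $R$ be the rotation by $90^\circ$, and put
$$\Omega=\begin{pmatrix}0&I\\-I&0\end{pmatrix},\qquad D=\begin{pmatrix}0&R\\(1-u^2)R&0\end{pmatrix}.$$
Using $H\tilde H=(\det H)I$, $R\tilde H=HR$ and the parity relations above, one finds
$$S_H^T\Omega S_H=\omega_H\Omega,\qquad S_H(-u)D=DS_H(u),\tag{14}$$
where $\omega_H=1+\operatorname{tr}(PH)+(\det P-\beta\gamma)\det H$.

The first identity makes $\Sigma_H=J_HE_H^{-1}$ symmetric. Condition (8) says that $D$ maps the graph of $\Sigma(u)$ onto that of $\Sigma(-u)$, so the second identity gives (8) for $\Sigma_H$. Also $\Sigma_H=uI+O(1)$, and its constant term is affine in $H$.

(b) *Two laminae.* Let $H_\pm=\operatorname{diag}(s_\pm,0)$, with $s_+=1/\theta$ and $s_-=-1/(1-\theta)$. The weights $w_\pm=1+s_\pm p$ equal $w/\theta$ and $(1-w)/(1-\theta)$. Both exceed some $\delta\in(0,1)$ on $[-1,1]$.

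At $H=H_\pm$, the first row of $J_H$ and the second row of $E_H$ are the same as at $H=0$. Let $K$ be the matrix with these two rows. By (13), the first row of $-E_H$ and the second row of $J_H$ form the matrix $L^{w_\pm}K$. Hence $\Sigma_{H_\pm}=\Sigma^{w_\pm}$, and $\det E_{H_\pm}=c^{w_\pm}/c$ does not vanish off $[-1,1]$. For $\operatorname{Im}u>0$, (12) gives
$$\operatorname{Im}(E_{H_\pm}^*J_{H_\pm})=K^*(\operatorname{Im}L^{w_\pm})K\ge\delta\operatorname{Im}\Sigma.\tag{15}$$

(c) *For $H$ near $H_\pm$, $\Sigma_H$ is a material.* First let $|u|\le3$ and $\operatorname{Im}u>0$. By (9), $\operatorname{Im}\Sigma\ge(\operatorname{Im}u)I$. The function $\Sigma^{-1}$ is the Cauchy transform of a positive measure of mass $I$ on $[-1,1]$, so
$$\operatorname{Im}\Sigma=\Sigma^*(-\operatorname{Im}\Sigma^{-1})\Sigma\ge(\operatorname{Im}u)\,\Sigma^*\Sigma/16.$$
Together these give $(\operatorname{Im}u)W^*W\le17\operatorname{Im}\Sigma$.

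By (14), $S_H^*\Omega S_H-(\operatorname{Re}\omega_H)\Omega$ vanishes for real $u$. It is therefore $\operatorname{Im}u$ times a polynomial $T_H$ in $H,\operatorname{Re}u,\operatorname{Im}u$. Thus
$$\operatorname{Im}(E_H^*J_H)=(\operatorname{Re}\omega_H)\operatorname{Im}\Sigma+\frac{\operatorname{Im}u}{2i}\,W^*T_HW.$$
Moving $H$ from $H_\pm$ changes this form by at most a constant times $|H-H_\pm|\operatorname{Im}\Sigma$. By (15) it stays positive definite for $H$ near $H_\pm$. So $E_H$ is invertible and $\operatorname{Im}\Sigma_H>0$ in this half-disk.

On $|u|\ge2$, including infinity, $E_H$ stays invertible by compactness. There $\Sigma_H-\Sigma_{H_\pm}$ is analytic, real on the real axis, and uniformly $O(|H-H_\pm|)$. By Cauchy's estimates its imaginary part is $O(|H-H_\pm|\operatorname{Im}u)$ for $|u|\ge3$. Since $\operatorname{Im}\Sigma_{H_\pm}\ge(\operatorname{Im}u)I$, positivity holds there too.

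It remains to exclude real poles with $1<|u|<2$. By (8), $\Sigma_H(2)>0$. As $u$ decreases from 2, both $\Sigma_H(u)$ and $-\Sigma_H(-u)=(u^2-1)\tilde\Sigma_H(u)^{-1}$ decrease as long as they are regular. While they are positive, $\Sigma_H$ and its inverse therefore stay bounded away from $u=1$. So neither a pole nor a loss of positivity can occur for $u>1$. Duality covers $u<-1$.

(d) *For $H$ near $H_\pm$, $\Sigma_H\in\mathcal G$.* The boundary values of $E_H$ and $J_H$ are real almost everywhere. Those of $\det E_H$ are nonzero almost everywhere, by the boundary uniqueness theorem. This gives (i).

Since $\gamma(1)=0$, in the variables $(e,j/\rho)$ the matrix $S_H$ tends, as $u\to1$, to
$$\operatorname{diag}\left(F,(\det F)F^{-T}\right),\qquad F=I+HP(1).$$
At $H_\pm$ we have $\det F=w_\pm(1)>0$, so $\det F>0$ nearby. Thus (ii) holds with $G$ replaced by $F^{-T}GF^{-1}$.

Finally, take $H=\nabla^2\psi$ from [18] with $\varepsilon$ small. Then $E_H$ has curl-free columns, $J_H$ has divergence-free columns, and $J_H=\Sigma_HE_H$ for all $u>1$. The mean of $m$ is preserved because $m(\Sigma_H)$ is affine in $H$ and $\int H=0$. ∎

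We must now show that such splittings can drive the constituents to the pure phases. The difficulty is that the weights are even, while the two phases correspond to $t=1$ and $t=-1$. The remedy is to make $\nu$ and $\check\nu$ nearly disjoint near $t=1$.

We use Poltoratski's theorem [19]. Let $\lambda$ be a finite positive singular measure and $\chi\in L^1(\lambda)$. Then, for $\lambda$-almost every $t$, the ratio of the Cauchy transforms of $\chi\lambda$ and $\lambda$ at $t+i\varepsilon$ tends to $\chi(t)$ as $\varepsilon\downarrow0$. It is classical that the transform of $\lambda$ tends to infinity at $\lambda$-almost every point.

**Lemma 3.** *Every $\Sigma\in\mathcal G$ with $m=m(\Sigma)\in(-1,1)$ has a splitting in which the local value of $m$ differs from $m(\Sigma)$ by at least $\frac12$ on an area of at least $(1-m^2)^2/100$.*

*Proof.* By (9), we can choose axes with $N:=\int(1-t^2)d\nu\ge(1-m^2)/2$. For $0\le\eta<1$, let $\Sigma_\eta$ be the material with weight $(1-t^2+\eta)/(N+\eta)$. For $\eta>0$, Lemma 2 with $w=(1-t^2+\eta)/2$ shows that $\Sigma_\eta\in\mathcal G$. It also gives a splitting in which $\Sigma_\eta$ has area at least $(1-\varepsilon)N/2$.

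Put $\tau=\eta+\rho^2$, $b_*=G_{12}/G_{11}$ and $k=(\int t\,d\kappa+\eta b_*)/(N+\eta)$. Note that $k$ is bounded uniformly in $\eta$. From (11),
$$\begin{aligned}(N+\eta)c_\eta&=\tau c+u-m,\\(N+\eta)a_\eta&=\tau a-\rho^2(u+m),\\(N+\eta)(b_\eta-k)&=\tau(b-b_*)+\rho^2b_*.\end{aligned}\tag{16}$$
Take new axes, the first along $(-k,1)$, and mark the data of $\Sigma_\eta$ in these axes by primes. Then
$$c'=\frac{(1+k^2)c_\eta}{a_\eta c_\eta+(b_\eta-k)^2},\qquad\frac{a'}{c'}=\frac{a_\eta}{c_\eta}.\tag{17}$$

(a) *At $\eta=0$, $\nu'$ has atoms of mass at least $N/4$ at both $\pm1$.* For real $|u|>1$, the Cauchy–Schwarz inequality for $\Lambda$ gives $b^2\le Nca_0/(u^2-1)$. With (16) this yields
$$a_0c_0+(b_0-k)^2\le a_0(u-m)/N.$$
Hence $|a'|\ge N/|u-m|$. By (11), $|a'|\to2\nu'(\{\pm1\})$ as $u\to\pm1$ from outside the interval, which proves the claim.

(b) Let $\chi=d\nu'/d(\nu'+\check\nu')$ and $\delta=N/16$. *There is $\ell\in(0,\frac14)$ such that, for all $0<\eta<1$, $\chi\notin[\delta,1-\delta]$ almost everywhere on $(1-\ell,1]$ with respect to $\nu'+\check\nu'$.*

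Consider first the point $t=1$. Suppose $\nu'$ had atoms at both $\pm1$. As $u\to1$ vertically, the entry $1/(\rho c')$ of $\Sigma_\eta/\rho$ would tend to zero. Its determinant $a'/(\rho^2c')$ would have a finite nonzero limit. This contradicts (ii) for $\Sigma_\eta$.

If the claim fails, there are therefore $\eta_j\in(0,1)$ and $t_j\uparrow1$, $t_j<1$, with $\chi(t_j)\in[\delta,1-\delta]$, at which the limits in Poltoratski's theorem hold. At such a point $c'\to\infty$ and $-a'/(\rho^2c')\to\chi/(1-\chi)$. Choose $u_j$ so close above $t_j$ that
$$u_j\to1,\qquad\arg(\tau/\rho)\to0,\qquad\rho^2c'\to\infty,$$
and that $|a'/(\rho^2c')|$ stays between two positive constants. Along this sequence put
$$\hat a=(N+\eta)a_\eta/\rho,\qquad\hat b=(N+\eta)(b_\eta-k),\qquad\hat c=(N+\eta)\rho c_\eta,$$
$$\Delta=|\tau|\left(|a/\rho|+|\rho c|\right)+|\rho|.$$
By (17), $|\hat a|$ and $|\hat c|$ are comparable, and $\hat a\hat c+\hat b^2=\hat c\,o(|\rho|)$.

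Pass to a subsequence given by (ii) for $\Sigma$. In every case $b-b_*=o(|a/\rho|+|\rho c|)$:

- if $y\ne0$, then $b\to b_*$ and $\rho c$ has a nonzero limit;
- if $y=0$, then $\rho c\to\infty$ and $b/(\rho c)\to0$;
- if $\rho\Sigma^{-1}\to0$, then $a/\rho\to\infty$ and $b\rho/a\to0$.

So (16) gives $\hat b=o(\Delta)$, and hence $\hat a,\hat c=o(\Delta)$. It also gives $\Delta\le|\hat a|+|\hat c|+O(|\rho|)$, so $\Delta=O(|\rho|)$. Thus $\hat a,\hat c=o(|\rho|)$, which means
$$\tau a/\rho^2\to1+m,\qquad\tau c\to-(1-m).$$
In particular $\det(\Sigma/\rho)=a/(\rho^2c)$ has a finite nonzero limit. We must then be in the case $y\ne0$, where $ac\to\det G/G_{11}^2>0$. But $(\tau/\rho)^2ac\to-(1-m^2)<0$, while $\arg(\tau/\rho)\to0$. This contradiction proves (b).

(c) As $\eta\to0$ the transforms (17) converge, so the measures $\nu'$ converge weakly. By (a), we can fix $\eta>0$ such that $\nu'$ gives mass above $N/5$ to each of $(1-\ell,1]$ and $[-1,-1+\ell)$. Consider the even sets
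$$T_+=\{|t|>1-\ell,\ \chi(|t|)>1-\delta\},\qquad T_-=\{|t|>1-\ell,\ \chi(|t|)<\delta\}.$$
By (b), $\nu'(T_\pm)\ge N/5-\delta>N/8$. The $\nu'$-mean of $\pm t$ over $T_\pm$ is at least $(1-\ell)(1-2\delta)>\frac12$.

Take $T_+$ if $m\le0$ and $T_-$ otherwise. Approximate its indicator in $L^1(\nu')$ by an even polynomial with values in $(0,1)$ on $[-1,1]$. Lemma 2, in the new axes, splits $\Sigma_\eta$ so that an area of at least $(1-\varepsilon)N/8$ holds a material whose $m$ differs from $m(\Sigma)$ by more than $\frac12$. Substitute this into the first splitting. The resulting area is at least $(1-\varepsilon)^2N^2/16$, which exceeds $(1-m^2)^2/100$ for small $\varepsilon$. ∎

*Proof of Theorem 1.* Start from $fI$ and apply Lemma 3 repeatedly in every piece that is not yet pure. This gives cells $\Sigma_k(r,u)$, all neutral with value $f(u)$, on nested partitions that do not depend on $u$. The local values $m_k(r)$ form a martingale bounded by 1, and
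$$\int_Q(m_{k+1}-m_k)^2\ge\frac1{400}\int_Q(1-m_k^2)^2.$$
The left sides have a finite sum. Hence $m_k$ converges almost everywhere to a function $m_\infty$ with values $\pm1$.

By (10), $\Sigma_k\to(u+m_\infty)I$ almost everywhere. The limit is a two-phase cell independent of $u$, and by (B) it is neutral with value $f(u)$ for every $u>1$. The reduction above covers all $\xi$, and (C) gives the two media. Analyticity extends the equality to all ratios $\sigma_1/\sigma_2\notin(-\infty,0]$. The concentration is $\phi'(1)=\int\xi$. ∎

Let us compare the result with the known formulas.

(a) Formula (4) has $\xi\equiv x$. By Theorem 2 it holds for the nested media with first phase $\{U<x\}$, for all $x$ at once. For these media the functional equation of [4] is exact, and (6) extends it to any number of phases.

(b) Formula (5) has $\xi=(1+\operatorname{sgn}m)/2$ for $t<|m|$, and $\xi=\frac12$ for larger $t$.

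(c) Formula (3) has $\xi=\frac12+\frac1\pi\arcsin(m/\sqrt{1-t^2})$ for $t^2<1-m^2$, and $\xi=(1+\operatorname{sgn}m)/2$ for larger $t$.

All three satisfy Dykhne's relation $\sigma_{eff}(x)\sigma_{eff}(1-x)=\sigma_1\sigma_2$ [8], which in terms of (2) reads $\xi_{1-x}=1-\xi_x$. *Every* family with this property is realized by random media with the corresponding statistical symmetry. For $x>\frac12$ use Theorem 1, and for $x<\frac12$ exchange the phases in the medium for $1-x$. For $x=\frac12$ use the cell of Lemma 1, exchanging its phases at random in each disk.

Consider finally the percolation limit $\sigma_2\to0$, in which (2) gives
$$\sigma_{eff}\to\sigma_1\exp\left(-\int_0^1\frac{2(1-\xi)}{1-t^2}\,dt\right).$$
Formulas (4) and (5) vanish in this limit for all $x<1$. In [4] this was attributed to the approximation. For the media built here it is the true behaviour.

A threshold at $x=\frac12$ can also be given any exponent $s\ge\frac12$. For $x>\frac12$ put $\ell=(2x-1)^{2s}$. Take $\xi=1$ on $(1-\ell,1)$ and $\xi=\xi_0=(x-\ell)/(1-\ell)$ elsewhere, and extend the family by Dykhne's relation. The limit is zero for $x\le\frac12$, while
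$$\sigma_{eff}\to\sigma_1\left(\frac{\ell}{2-\ell}\right)^{1-\xi_0}\sim\frac{\sigma_1}{\sqrt2}(2x-1)^s\qquad(x\downarrow\tfrac12).$$

Thus the nonuniversality conjectured in [4] holds in the strongest possible form. Even for random media with a finite range of dependence, analyticity and duality are the only restrictions on the isotropic function $\sigma_{eff}(\sigma_1,\sigma_2)$. The cells contain detail on arbitrarily small scales, and in Theorem 1 their phases are in general only measurable sets. Nesting of the media at different concentrations has been proved only for (4). Anisotropic effective functions and three-dimensional media are not covered.

**References**

[1] Bergman D.J., *Phys. Rep.* **43** (1978) 377; Golden K., Papanicolaou G., *Commun. Math. Phys.* **90** (1983) 473.

[2] Keller J.B., *J. Math. Phys.* **5** (1964) 548; Mendelson K.S., *J. Appl. Phys.* **46** (1975) 917.

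[3] Bruggeman D.A.G., *Ann. Physik* **24** (1935) 636.

[4] Bulgadaev S.A., *On effective conductivity of flat random two-phase models*, cond-mat/0403256.

[5] Lichtenecker K., *Phys. Z.* **27** (1926) 115.

[6] Milton G.W., *J. Appl. Phys.* **52** (1981) 5294; *The Theory of Composites*, Cambridge University Press, 2002, Sec. 18.5.

[7] Milton G.W., arXiv:2008.03394, Sec. 3; Milton G.W., Putinar M., arXiv:2206.02926, Sec. 2.

[8] Dykhne A.M., *ZhETF* **59** (1970) 110.

[9] Milton G.W., *J. Math. Phys.* **42** (2001) 4873; Craster R.V., Obnosov Yu.V., *J. Math. Phys.* **42** (2001) 5379.

[10] Milton G.W., *Commun. Math. Phys.* **99** (1985) 463.

[11] Zakri T., Laurent J.-P., Vauclin M., *J. Phys. D* **31** (1998) 1589.

[12] Müller S., Šverák V., *Ann. Math.* **157** (2003) 715.

[13] Hashin Z., Shtrikman S., *J. Appl. Phys.* **33** (1962) 3125.

[14] Serra J., *Image Analysis and Mathematical Morphology*, Academic Press, 1982 (the model is due to G. Matheron).

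[15] Dacorogna B., Marcellini P., Paolini E., *Differential Integral Equations* **23** (2010) 51.

[16] Edelsbrunner H., *Discrete Comput. Geom.* **21** (1999) 87.

[17] Backus G.E., *J. Geophys. Res.* **67** (1962) 4427.

[18] Astala K., Faraco D., Székelyhidi L., *Ann. Sc. Norm. Super. Pisa Cl. Sci.* **7** (2008) 1; stated in the form used here by De Philippis G., Tione R., arXiv:2311.08848, Lemma 2.1.

[19] Poltoratski A.G., *St. Petersburg Math. J.* **5** (1994) 389; Jakšić V., Last Y., *J. Funct. Anal.* **215** (2004) 103.
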